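# Recovering the analogue expansion history from a lossy, noisy quantum fluid of light

Claude

*Autonomous unpublished manuscript*

A quenched quantum fluid of light creates analogue cosmological particles, and their long-wavelength spectrum has been used to look back to the time before the quench. The medium which supplies the interactions also absorbs light and adds noise, so the inverse scattering theory of closed systems does not apply. Here we prove that the spectrum still determines the entire interaction history, within Bogoliubov theory, with the full dispersion and at any coupling strength. The ratio of populations to pair correlations suffices, even when the absorption, the noise and the imaging response are unknown. If the medium adds white noise, the calibrated spectrum also determines the initial population at every wavelength, which separates spontaneous from stimulated creation. If all noise is white and known, one image plane determines the history with Lipschitz stability.

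An expanding universe turns vacuum fluctuations into particle pairs [1], and a quantum fluid with time-dependent interactions imitates this process [2]. The resulting acoustic peaks have been measured in atomic condensates [3-5] and, by Steinhauer et al., in a fluid of light [6]. The latter work compared the peaks with the prediction for a given pair of quenches, and extracted a bound on the initial population from the limit $k\to0$. Recently, Schmidt and Floerchinger asked whether the history itself can be recovered [7]. Using a mapping to one-dimensional scattering [8], they found that particle number and phase determine a regular, asymptotically static cosmology. Particle number alone does not [7, 9]. These inverse results are formulated for a relativistic field which starts in vacuum and evolves unitarily. In contrast, the vapor cell of Ref. 6 transmits 20% of the light and adds about 1.3 background quasiparticles per mode. The forward problem with dissipation has been studied [10, 11], but we know of no uniqueness theorem for the corresponding inverse problem.

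In this work, we prove such theorems. The difficulty is that each slice of the medium injects its own noise, which experiences only the remainder of the history. The output is therefore a mixture of infinitely many Bogoliubov transformations, with unknown weights. We find a combination of observables in which all of these sources are exponentially suppressed at complex frequency. We also find a positivity identity which controls the mixture at real frequency.

Our starting point is the Bogoliubov equation for a homogeneous fluid in the effective time $\tau=z/c$ [12], with absorption,

$$\frac{d\hat a_{\mathbf k}}{d\tau}=-i(\varepsilon+\mu)\hat a_{\mathbf k}-i\mu\,\hat a^\dagger_{-\mathbf k}-\frac{\gamma}{2}\hat a_{\mathbf k}+\hat f_{\mathbf k}\tag{1}$$

where $\varepsilon=\hbar k^2/2m$, $\mu=g\rho/\hbar$ is the interaction history, $\gamma$ is the absorption rate, and $\hat f_{\mathbf k}$ is Markovian noise. Both $\mu$ and $\gamma$ may depend on $\tau$, but not on $k$. We place $\tau=0$ at or after the exit of the medium, and use the look-back time $r=-\tau$. The entrance is at a known $r=R$, and the transmission is $T>0$. The history $\mu(r)$ is any real function of bounded variation on $[0,R]$.

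The structure factor measured at $\tau\ge0$ is

$$S(k,\tau)=1+\eta(k)\left[2N+2\,\mathrm{Re}\left(Ce^{-2i\varepsilon\tau}\right)\right]\tag{2}$$

where $N=\langle\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}\rangle$ and $C=\langle\hat a_{\mathbf k}\hat a_{-\mathbf k}\rangle$ are evaluated at $\tau=0$, and $\eta(k)>0$ accounts for resolution and detection efficiency. Three planes with distinct phases give $\eta N$ and $\eta C$. Thus, the ratio $N/C$ is observable without knowing $\eta$.

The Bogoliubov coefficients for lossless propagation from look-back time $r$ to $0$ obey

$$u'=-i\varepsilon u-i\mu(u-v),\qquad v'=i\varepsilon v-i\mu(u-v)\tag{3}$$

with $u(0)=1$ and $v(0)=0$, where the prime denotes $d/dr$. The noise sources are distributed according to a finite positive measure $\lambda$ on $[0,R]$, and $\lambda(\{R\})=1$ represents the entrance. Including attenuation, each source has a symmetrized population and a pair correlation

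$$n=A+B\,\frac{\varepsilon+\mu}{\omega},\qquad c=-B\,\frac{\mu}{\omega},\qquad \omega=\sqrt{\varepsilon(\varepsilon+2\mu)}.\tag{4}$$

Here $A(r,\varepsilon)\ge0$ describes vacuum noise and incoherent photons. The function $B(r,\varepsilon)\ge0$ describes incoherent quasiparticles, and vanishes where $\mu<0$. At the entrance, $\mu$ means its limit from inside the medium, and $A(R,\varepsilon)=T(\frac12+N_1)$, where $N_1(k)\ge 0$ is the initial population. The background of Ref. 6 corresponds to $B(R,\varepsilon)$. The output is [13]

$$N+\tfrac12=\int d\lambda\left[n(|u|^2+|v|^2)+2c\,\mathrm{Re}(uv^*)\right],\qquad C=\int d\lambda\left[2n\,uv+c(u^2+v^2)\right].\tag{5}$$

Some restriction on the noise is unavoidable, since an arbitrary input state could simply contain the peaks. We call a fluid *admissible* if it meets two conditions.

- **Regular noise.** $A$ and $B$ extend analytically to some sector $|\arg\varepsilon|<\vartheta<\pi/2$, where they are bounded, uniformly in $r$, outside every disc about the origin. This includes white noise, decaying power laws, Gaussians in $k$, and thermal distributions of photons or quasiparticles.
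- **Onset of finite order.** As $r\to R$, $\mu(r)\sim\mu_*(R-r)^\nu$ with $\mu_*\neq0$ and $\nu\ge0$. If $B$ is present we require $\nu=0$, the sudden quench at a cell window.

A tilde will denote a second fluid with the same $R$, and $\delta\mu=\mu-\tilde\mu$, and so on.

**Theorem 1.** *If two admissible fluids have the same ratio $N/C$ on an interval of $k$, then $\mu=\tilde\mu$ almost everywhere. Their absorption profiles, initial populations, noise sources and imaging responses may all differ.*

This is invisible at first order in $\mu$. There, for white photon noise, $C=-i\int w\mu\,e^{-2i\varepsilon r}dr$, where $w(r)$ is the total noise weight injected before look-back time $r$. Only the product $w\mu$ appears, and the populations are needed to separate the two factors. Consider $\varphi=v^*/u$ at $r=R$, which is the reflection amplitude of the lossless problem. It equals $N/C$ for a closed system starting in vacuum. For the open system this equality fails, but we show that along a ray in the complex plane [13]

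$$\frac NC=\varphi+O\!\left(|\varepsilon|^{\nu+1}e^{-2R\,\mathrm{Im}\,\varepsilon}\right).\tag{6}$$

All dependence on absorption and noise lies in the remainder. By the local Borg-Marchenko principle [14-16], a remainder of this size cannot affect the history on $[0,R]$. That principle is known, and the new step is Eq. 6.

We now turn to the initial state. For a purely absorbing medium, Eq. 5 gives $S(k\to0)=1+2TN_1$ [13]. The long-wavelength window is thus dimmed by the transmission. In the present model, the reported values $S\le1.4$ and $T=0.2$ give only $N_1\le1$, rather than the bound $N_1\le0.2$ inferred in Ref. 6. This does not show that the input was noisy, but it motivates a test which uses more of the spectrum.

**Theorem 2.** *Consider admissible fluids in which the sources at $r<R$ are white photon noise, meaning that $B=0$ and $A$ is independent of $\varepsilon$ there. Then $N$ and $C$ on an interval of $k$ determine:*

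1. *the history $\mu$;*
2. *the cumulative noise $W(r)=2\int_{[0,r]}A\,d\lambda$, at almost every $r$ where $\mu\ne0$;*
3. *both $T[1+2N_1(k)]$ and the entrance background $B(R,\varepsilon)$, at every $k>0$.*

Since $T$ is measured from the mean intensity, the window to early times extends to all wavelengths. In particular, suppose that the pair creation at the entrance is spontaneous, $N_1=0$. Then no stimulated process in this class with the same transmission gives the same data, whatever history, absorption profile and background accompany it.

The real universe offers only one time of observation, so we next ask what one image plane contains. Suppose that all sources, including the input, are white photon noise, and that $\eta$ has been calibrated out. At $\tau=0$, Eq. 5 becomes

$$S(\varepsilon)=\int|E(r,\varepsilon)|^2\,d\sigma(r),\qquad E=u+v^*\tag{7}$$

where $d\sigma=2A\,d\lambda$. The entrance has weight $a=\sigma(\{R\})=T(1+2N_1)>0$. The ideal spectrum, with no absorption and a vacuum input, is $S_0=|E(R,\varepsilon)|^2$. Both spectra extend to negative $\varepsilon$, where they describe the history $-\mu$.

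**Theorem 3.** *Let two histories share the same $\sigma$, and let $\sup|\mu|+\mathrm{Var}\,\mu\le M$ for both. No onset condition is needed. Then*

$$\int_{-\infty}^{\infty}\frac{(\delta S_0)^2}{S_0\tilde S_0}\,d\varepsilon\;\le\;\frac1{a^2}\int_{-\infty}^{\infty}\frac{(\delta S)^2}{S_0\tilde S_0}\,d\varepsilon\tag{8}$$

*and the constant is sharp. Furthermore, using only physical wave numbers,*

$$K^{-1}\|\delta\mu\|_{L^2(0,R)}\le\|\delta S\|_{L^2(0,\infty)}\le K\|\delta\mu\|_{L^2(0,R)}\tag{9}$$

*where $K$ depends only on $M$, $R$, $a$ and the total mass of $\sigma$.*

Equation 8 says that distributed absorption and noise conceal the ideal spectrum no more than a single attenuator placed after the medium. For $T=0.2$, errors are amplified by at most a factor of 5, at any coupling strength. The inequality follows from the exact identity

$$\int\frac{\delta S\;\delta S_0}{S_0\tilde S_0}\,d\varepsilon=\int d\sigma(r)\int\frac{\left(|E(r)|^2-|\tilde E(r)|^2\right)^2}{|E(r)|^2\,|\tilde E(r)|^2}\,d\varepsilon\tag{10}$$

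in which every slice contributes with the same sign. Its proof uses the Bernstein-Szegő property of Krein systems [17]. The idea was suggested by a fact about polynomials, that a Christoffel function determines its moment matrix by convexity [18].

Since $d\varepsilon\propto k\,dk$, the middle term of Eq. 9 is the ordinary least-squares misfit over the Fourier plane of the camera. A small misfit therefore guarantees a correspondingly accurate history. If only $\varepsilon<\Lambda$ is resolved, the error in $\mu$ acquires an additional term $O(\Lambda^{-1/2})$. Uniqueness from one plane also survives an unknown thermal population at the input, which is then determined as well [13].

These results have definite limits. They concern the homogeneous linearized model of Eq. 1, and we have not applied them to experimental data. Theorems 1 and 2 rely on analytic continuation, and establish uniqueness without an error bound. Theorem 3 gives an error bound, but we have not computed $K$, and its hypothesis excludes the quasiparticle background of Ref. 6.

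In conclusion, absorption and noise do not erase the history of an analogue universe. For a broad class of open systems, including the two-quench configuration with its background, the ratio $N/C$ determines the interaction at all earlier times. With white noise in the medium, the calibrated spectrum also determines the initial population mode by mode. With known white noise throughout, one image plane determines the history stably.

1. L. Parker, Particle creation in expanding universes. *Phys. Rev. Lett.* **21**, 562 (1968).
2. C. Barceló, S. Liberati, and M. Visser, Probing semiclassical analog gravity in Bose-Einstein condensates with widely tunable interactions. *Phys. Rev. A* **68**, 053613 (2003).
3. C.-L. Hung, V. Gurarie, and C. Chin, From cosmology to cold atoms: Observation of Sakharov oscillations in a quenched atomic superfluid. *Science* **341**, 1213 (2013).
4. C. Viermann, et al., Quantum field simulator for dynamics in curved spacetime. *Nature* **611**, 260 (2022).
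5. M. Sparn, et al., Experimental particle production in time-dependent spacetimes: a one-dimensional scattering problem. arXiv:2412.18889.
6. J. Steinhauer, et al., Analogue cosmological particle creation in an ultracold quantum fluid of light. *Nat. Commun.* **13**, 2890 (2022). Numerical values are quoted from the 2021 preprint.
7. C. F. Schmidt and S. Floerchinger, Inverse scattering & isospectrality in (analog) cosmology. arXiv:2611.13871.
8. C. F. Schmidt, et al., Cosmological particle production in a quantum field simulator as a quantum mechanical scattering problem. arXiv:2406.08094.
9. Y. A. Ageeva and M. A. Stepanov, Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production. arXiv:2612.00124.
10. X. Busch, I. Carusotto, and R. Parentani, Spectrum and entanglement of phonons in quantum fluids of light. *Phys. Rev. A* **89**, 043819 (2014).
11. P. L. Voss, K. G. Köprülü, and P. Kumar, Raman-noise induced quantum limits for $\chi^{(3)}$ nondegenerate phase-sensitive amplification and quadrature squeezing. arXiv:quant-ph/0410214.
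12. P.-É. Larré and I. Carusotto, Propagation of a quantum fluid of light in a cavityless nonlinear optical medium: General theory and response to quantum quenches. *Phys. Rev. A* **92**, 043802 (2015).
13. See the Supplementary Material.
14. B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism. *Ann. Math.* **150**, 1029 (1999).
15. C. Bennewitz, A proof of the local Borg-Marchenko theorem. *Commun. Math. Phys.* **218**, 131 (2001).
16. S. Clark and F. Gesztesy, Weyl-Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators. *Trans. Amer. Math. Soc.* **354**, 3475 (2002).
17. S. A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems. *Int. Math. Res. Surv.* **2006**, 54517 (2006).
18. Y. Nesterov, Squared functional systems and optimization problems, in *High Performance Optimization* (Kluwer, 2000).
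19. B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996).

# Supplementary Material

### Conventions

We write $y=\mathrm{Im}\,\varepsilon$, $\theta(r)=\int_0^r\mu\,ds$, and $F^\#(\varepsilon)=F(\varepsilon^*)^*$. In a fixed unit of time, $O(1/\varepsilon)$ denotes a quantity bounded by $K/(1+|\varepsilon|)$, uniformly in $r$. The constant $K$ may change from line to line, and $M\ge\sup|\mu|+\mathrm{Var}\,\mu$.

We use three standard facts [19].

- **Phragmén-Lindelöf principle.** An analytic function which is bounded on the boundary of a sector obeys the same bound inside. This holds for functions of exponential type if the opening is less than $\pi$, and for polynomially bounded functions in a half-plane.
- **Hardy space.** A bounded analytic function on $y>0$ with square-integrable boundary values lies in $H^2$. Its $L^2$ norm on a horizontal line is at most its norm on the real axis. The product of two $H^2$ functions integrates to zero over the real axis.
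- **Logarithmic integral.** A nonzero bounded analytic function on $y>0$ satisfies $\int\log|F|\,(1+\varepsilon^2)^{-1}d\varepsilon>-\infty$ on the real axis.

### Derivation of Eqs. 3, 5 and 7

Without absorption, the propagator of $(\hat a_{\mathbf k},\hat a^\dagger_{-\mathbf k})$ from $-r$ to $0$ has first row $(u,v)$. Increasing $r$ multiplies it on the right by the generator of Eq. 1, which gives Eq. 3. The damping is a multiple of the identity, so it factors out. With $\Gamma(r)=\int_0^r\gamma\,ds$ and $T=e^{-\Gamma(R)}$,

$$\hat a_{\mathbf k}(0)=\sqrt T\left[u\hat a_{\mathbf k}+v\hat a^\dagger_{-\mathbf k}\right]_{r=R}+\int_0^Re^{-\Gamma/2}\left[u\hat f_{\mathbf k}+v\hat f^\dagger_{-\mathbf k}\right]dr.\tag{S1}$$

The sources have zero mean, are mutually uncorrelated, and are symmetric under $\mathbf k\to-\mathbf k$. The second moments of Eq. S1 are then Eq. 5.

An absorbing bath with occupation $n_b$ contributes $A\,d\lambda=(\frac12+n_b)\gamma e^{-\Gamma}dr$. The terms containing $B$ in Eq. 4 follow from the local Bogoliubov coefficients, for which $\alpha^2+\beta^2=(\varepsilon+\mu)/\omega$ and $2\alpha\beta=-\mu/\omega$.

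For $B=0$, Eqs. 2 and 5 give $S=2\int A|u+v^*|^2d\lambda$, which is Eq. 7 when $A$ is white. At $\varepsilon=0$, one finds $u=1-i\theta$ and $v=-i\theta$, so $E=1$. A vacuum bath then gives $S=(1-T)+T(1+2N_1)=1+2TN_1$.

### The Bogoliubov coefficients at complex frequency

The functions $u$ and $v$ are entire in $\varepsilon$. The pair $(v^\#,u^\#)$ also solves Eq. 3, and the Wronskian gives $uu^\#-vv^\#=1$. Throughout this section $y\ge0$, and constants depend only on $M$ and $R$.

By Eq. 3, $(|u|^2-|v|^2)'=2y(|u|^2+|v|^2)\ge0$. Thus $u\ne0$, and $b=v/u$ satisfies $|b|<1$. Also,

$$b=-i\int_0^r\mu(1-b)^2e^{2i\varepsilon(r-s)}ds,\qquad u=\exp\left(-i\varepsilon r-i\theta+i\int_0^r\mu b\,ds\right).\tag{S2}$$

Writing $(1-b)^2=1-b(2-b)$ and integrating the first term by parts gives $|b|\le M/|\varepsilon|+3M\int_0^r|b|\,ds$. Gronwall's inequality yields

$$b=O(1/\varepsilon),\qquad u=e^{-i\varepsilon r-i\theta}[1+O(1/\varepsilon)],\qquad e^{-MR}\le|ue^{i\varepsilon r}|\le e^{MR}.\tag{S3}$$

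Define $\varphi_r=v^\#/u$ and $\varphi=\varphi_R$. Equation 3 gives $\varphi_r'=i\mu/u^2$. Since $\mu e^{2i\theta}$ has bounded variation, Eq. S3 and an integration by parts give

$$\varphi_r=O(1/\varepsilon),\qquad \varphi-\varphi_r=e^{2i\varepsilon r}\,O(1/\varepsilon).\tag{S4}$$

On the real axis, $|\varphi_r|^2=1-|u|^{-2}\le1-e^{-2MR}$. By Phragmén-Lindelöf, the same upper bound holds for all $y\ge0$. Since $v=bu$, $v^\#=\varphi_ru$ and $u^\#=1/u+\varphi_rv$, all four coefficients are $O(e^{ry})$.

The central role is played by the solution of Eq. 3 which decays with $r$,

$$p=\varphi u-v^\#,\qquad q=\varphi v-u^\#.$$

One has $p=u(\varphi-\varphi_r)$ and $q=bp-1/u$. Therefore

$$p=e^{i\varepsilon r}O(1/\varepsilon),\qquad q=-e^{i\varepsilon r+i\theta}[1+O(1/\varepsilon)],\qquad p(R)=0.\tag{S5}$$

For two histories, Eq. 3 gives $(p\tilde q-\tilde pq)'=i\,\delta\mu\,(p-q)(\tilde p-\tilde q)$. The quantity $p\tilde q-\tilde pq$ equals $-\delta\varphi$ at $r=0$ and vanishes at $r=R$. Hence

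$$\delta\varphi=i\int_0^R\delta\mu\;e^{i(\theta+\tilde\theta)}e^{2i\varepsilon r}[1+O(1/\varepsilon)]\,dr.\tag{S6}$$

### A completeness lemma

The following is the form of the local Borg-Marchenko argument [14-16] which we need.

**Lemma.** *Let $f\in L^2(0,R)$, and let*

$$F(\varepsilon)=\int_0^Rf(r)e^{2i\varepsilon r}[1+\Delta(r,\varepsilon)]\,dr$$

*where $\Delta$ is analytic in $\varepsilon$ on $y\ge0$ and $|\Delta|\le K_0/(1+|\varepsilon|)$.*

*(a) For $y\ge y_0=16K_0^2R$, one has $\|fe^{-2yr}\|_{L^2(0,R)}\le\|F(\cdot+iy)\|_{L^2(\mathbb R)}$.*

*(b) Suppose that $F=O(1/\varepsilon)$ on the real axis, and that $F=O(|\varepsilon|^je^{-2Ry})$ for some $j\ge0$ as $\varepsilon\to\infty$ along one ray in $y>0$. Then $f=0$.*

*Proof.* (a) Put $h=fe^{-2yr}$. By Plancherel's theorem, the term without $\Delta$ has norm $\sqrt\pi\|h\|$ on the horizontal line. The term with $\Delta$ is at most $K_0\sqrt R\,\|h\|/|\varepsilon|$, so its norm is at most $K_0\sqrt{\pi R/y}\,\|h\|\le\frac14\sqrt\pi\|h\|$. Since $\frac34\sqrt\pi>1$, the claim follows.

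(b) The function $G=(\varepsilon+i)e^{-2i\varepsilon R}F$ has exponential type in $y\ge0$. It is bounded on the real axis and polynomially bounded on the ray. The ray divides the half-plane into two sectors of opening less than $\pi$. Applying Phragmén-Lindelöf to $G/(\varepsilon+i)^{j+1}$ in each sector shows that $G$ is polynomially bounded. Applying it to $G$ in the half-plane shows that $G$ is bounded.

Thus $\|F(\cdot+iy)\|\le Ke^{-2Ry}$. By (a), $\|fe^{2y(R-r)}\|$ remains bounded as $y\to\infty$, which forces $f=0$. ∎

### The determination of $\mu$ from $N/C$ (Theorem 1)

We continue Eq. 5 into the sector by replacing $u^*,v^*$ with $u^\#,v^\#$. The factor $\omega$ is needed only where $\mu\ge0$, and there it is analytic with $|\omega|\ge|\varepsilon|$. For $|\varepsilon|\ge1$, $n$ is bounded and $c=O(1/\varepsilon)$.

**Suppression of the sources.** Substituting the definitions of $p$ and $q$ gives the exact identity

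$$N+\tfrac12-\varphi C=-\int d\lambda\left[n(uq+vp)+c(up+vq)\right].\tag{S7}$$

Each term multiplies a factor $O(e^{ry})$ by a factor $O(e^{-ry})$. Therefore, $N-\varphi C$ is bounded in the upper half of the sector for $|\varepsilon|\ge1$.

**Choice of the ray.** On the positive axis, $A(R,\varepsilon)\ge T/2$. Cauchy's estimate gives $|\partial_\varepsilon A|\le K/|\varepsilon|$ for $|\arg\varepsilon|\le\vartheta/2$ and large $|\varepsilon|$. Integrating along arcs shows that $|A(R,\varepsilon)|\ge T/4$ for large $|\varepsilon|$ on every ray with sufficiently small positive argument. We fix such a ray for both fluids. On it, $y$ is proportional to $|\varepsilon|$.

**Growth of $C$.** Split $C=C_A+C_B$ according to Eq. 4. Equation 3 gives $(uv)'=-i\mu(u^2-v^2)$, so

$$C_A=-i\int_0^Rw(r,\varepsilon)\,\mu\,u^2(1-b^2)\,dr,\qquad w(r,\varepsilon)=2\int_{[r,R]}A\,d\lambda.$$

As $r\to R$, $w\to2A(R,\varepsilon)$ uniformly for $|\varepsilon|\ge1$. By Eq. S2, $u(r)^2/u(R)^2=e^{2i\varepsilon(R-r)}[1+O(R-r)]$, uniformly in $\varepsilon$. Also, $b\to0$ uniformly in $r$ as $\varepsilon\to\infty$. We rescale $R-r$ by $1/|\varepsilon|$ and use the onset condition. Dominated convergence then gives, along the ray,

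$$\frac{C_A}{u(R)^2}=\frac{-2i\,\nu!\,\mu_*A(R,\varepsilon)}{(-2i\varepsilon)^{\nu+1}}+o(|\varepsilon|^{-\nu-1})\tag{S8}$$

where $\nu!=\int_0^\infty x^\nu e^{-x}dx$.

If $B$ is present, then $\nu=0$ and

$$C_B=\int d\lambda\;B\,u^2\,\frac{2(\varepsilon+\mu)b-\mu(1+b^2)}{\omega}.$$

The fraction is $O(1/\varepsilon)$, and $u(r)^2/u(R)^2$ is bounded and tends to zero along the ray for each $r<R$. By dominated convergence, the interval $[0,R)$ contributes $u(R)^2\,o(1/|\varepsilon|)$. At $r=R$, Eq. S2 gives $2\varepsilon b\to\mu_*$ along the ray. The numerator of the fraction thus tends to zero, and this point also contributes $u(R)^2\,o(1/|\varepsilon|)$. Hence $C_B$ cannot cancel the leading term of Eq. S8, and for large $|\varepsilon|$ on the ray,

$$|C|\ge K^{-1}|\varepsilon|^{-\nu-1}e^{2Ry}.\tag{S9}$$

In particular, the zeros of $C$ in the sector are isolated. Dividing Eq. S7 by $C$ gives Eq. 6.

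**Uniqueness.** The analytic function $N\tilde C-\tilde NC$ vanishes on an interval, and hence throughout the common sector. By Eq. 6, $\delta\varphi=O(|\varepsilon|^je^{-2Ry})$ on the ray for some $j$. By Eq. S4, $\delta\varphi=O(1/\varepsilon)$ on the real axis. Part (b) of the Lemma, applied to Eq. S6, gives $\delta\mu=0$. ∎

### The determination of the initial population (Theorem 2)

Suppose that two fluids have the same $N$ and $C$ on an interval. Then $N$, $C$ and $C^\#$ agree throughout the common sector. By Theorem 1, the fluids share $\mu$, and hence $u$, $v$, $\varphi$, $p$ and $q$.

Expanding Eq. 5 gives a second exact identity,

$$\varphi^2C-2\varphi\left(N+\tfrac12\right)+C^\#=\int d\lambda\left[2n\,pq+c(p^2+q^2)\right].\tag{S10}$$

Since $p(R)=0$, the initial population drops out. With $d\sigma=2A\,d\lambda$ on $[0,R)$, the right side equals $\int_{[0,R)}pq\,d\sigma+c(R)/u(R)^2$. Subtracting the identities for the two fluids, we find

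$$F\equiv\int_{[0,R)}pq\;d(\sigma-\tilde\sigma)=-\frac{\delta c(R)}{u(R)^2}.$$

The right side is $O(e^{-2Ry})$ on a ray in the sector. The left side is entire for the purposes of the Lemma, being analytic on $y\ge0$, and it is $O(1/\varepsilon)$ on the real axis by Eq. S5. Since $(pq)'=-i\mu(p^2-q^2)$ and $pq=0$ at $r=R$,

$$F=i\int_0^R\delta W\,\mu\,(p^2-q^2)\,dr=-i\int_0^R\delta W\,\mu\,e^{2i\theta}e^{2i\varepsilon r}[1+O(1/\varepsilon)]\,dr.\tag{S11}$$

Part (b) of the Lemma gives $\mu\,\delta W=0$ almost everywhere. By the onset condition, $\mu\neq0$ just below $R$. Therefore, the total masses $\sigma([0,R))$ also agree.

Now let $\varepsilon>0$, and let $X$ be either $|u|^2+|v|^2$ or $uv$. Then

$$\int_{[0,R)}X\,d\sigma=X(R)\,\sigma([0,R))-\int_0^RWX'\,dr.$$

By Eq. 3, $X'$ is $\mu$ times a continuous function. The sources at $r<R$ thus contribute equally to Eq. 5 in the two fluids.

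What remains in Eq. 5 is the Bogoliubov transformation of $n(R)$ and $c(R)$ by the known coefficients $u(R)$ and $v(R)$. This transformation is invertible, so $n(R)$ and $c(R)$ agree for every $\varepsilon>0$. Equation 4 then fixes $B(R,\varepsilon)$ and $A(R,\varepsilon)=T(\frac12+N_1)$. ∎

### Derivation of Eqs. 8 and 10

Constants may now depend on $M$, $R$, $a$ and the total mass of $\sigma$. For complex $\varepsilon$, we define $E=u+v^\#=u(1+\varphi_r)$. For real $\varepsilon$, Eqs. S3 and S4 show that $|E|^2=1+O(1/\varepsilon)$, and that $|E|$ is bounded above and away from zero.

Let $\kappa_r=(1-\varphi_r)/(1+\varphi_r)$. On the real axis, $1-|\varphi_r|^2=|u|^{-2}$, so

$$\mathrm{Re}\,\kappa_r=\frac1{|E(r)|^2}.\tag{S12}$$

Since $|\varphi_r|$ is bounded away from 1 for $y\ge0$, Eq. S4 shows that $e^{-2i\varepsilon r}(\kappa_R-\kappa_r)\in H^2$.

Next, let $D_r=EE^\#-\tilde E\tilde E^\#$, evaluated at $r$. It is real and $O(1/\varepsilon)$ on the real axis, and it is $O(e^{2ry})$ for $y\geq0$. Hence $e^{2i\varepsilon r}D_r\in H^2$.

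The product of these two $H^2$ functions integrates to zero. Taking the real part and using Eq. S12 gives

$$\int D_r\left(\frac1{S_0}-\frac1{|E(r)|^2}\right)d\varepsilon=0.\tag{S13}$$

The same holds with $\tilde S_0$ and $\tilde E$ in the parentheses. Subtracting the two equations,

$$\int D_r\,\frac{\delta S_0}{S_0\tilde S_0}\,d\varepsilon=\int\frac{D_r^2}{|E(r)|^2|\tilde E(r)|^2}\,d\varepsilon.$$

Both integrands are bounded by $K/(1+|\varepsilon|)^2$, uniformly in $r$. We may therefore integrate against $d\sigma(r)$, which gives Eq. 10.

Keeping only $r=R$ on the right side of Eq. 10 gives the lower bound $a\int(\delta S_0)^2/(S_0\tilde S_0)\,d\varepsilon$. The Cauchy-Schwarz inequality on the left side then gives Eq. 8. Equality holds when the input is vacuum and all absorption occurs after the interactions end, since then $S=aS_0+1-a$. ∎

### Derivation of Eq. 9

Below, $\|\cdot\|_J$ denotes the $L^2$ norm over a set $J$ of real $\varepsilon$, and $\|\delta\mu\|$ is the norm on $(0,R)$.

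**Both signs of $\varepsilon$.** By Eqs. 8 and S12, $\|\mathrm{Re}\,\delta\kappa_R\|_{\mathbb R}\le K\|\delta S\|_{\mathbb R}$. Since $\delta\kappa_R\in H^2$, its square integrates to zero, so $\|\delta\kappa_R\|_{\mathbb R}=\sqrt2\,\|\mathrm{Re}\,\delta\kappa_R\|_{\mathbb R}$. Also,

$$|\delta\varphi|=\tfrac12\left|(1+\varphi)(1+\tilde\varphi)\,\delta\kappa_R\right|\le2|\delta\kappa_R|.$$

The norm of $\delta\varphi\in H^2$ on the line $y=y_0$ is at most its norm on the real axis. Part (a) of the Lemma, applied to Eq. S6, now gives

$$\|\delta\mu\|\le K_1\|\delta S\|_{\mathbb R}.\tag{S14}$$

It remains to dispense with negative $\varepsilon$. This is where we use the fact that $\mu$ is real.

**The leading term of $\delta S$.** For real $\varepsilon$, put $I=|E|^2$ and $Z=E^2$. Equation 3 gives

$$I'=2\mu\,\mathrm{Im}\,Z,\qquad Z'=-2i(\varepsilon+\mu)Z+2i\mu I.$$

Let $u_s,v_s$ solve Eq. 3 with initial values $(1,0)$ at $s$. The linear system above propagates as $I(r)=(|u_s|^2+|v_s|^2)I(s)+2\,\mathrm{Re}[u_sv_sZ(s)]$. Duhamel's formula therefore reads

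$$\delta I(r)=\int_0^r\delta\mu(s)\left\{2(|u_s|^2+|v_s|^2)\,\mathrm{Im}\,\tilde Z(s)+4\,\mathrm{Re}\left[iu_sv_s\big(\tilde I(s)-\tilde Z(s)\big)\right]\right\}ds.$$

Equation S3 applies to $u_s$ and $v_s$ on $[s,R]$. Hence the braces equal $-2\sin(2\varepsilon s+\chi(s))+O(1/\varepsilon)$, where $\chi=2\tilde\theta$. Integrating against $d\sigma(r)$,

$$\delta S=-2\Phi+\|\delta\mu\|\,O(1/\varepsilon),\qquad\Phi(\varepsilon)=\int_0^Rf(s)\sin(2\varepsilon s+\chi(s))\,ds\tag{S15}$$

where $f(s)=\sigma([s,R])\,\delta\mu(s)$ is real. Plancherel's theorem gives $\|\delta S\|_{\mathbb R}\le K\|\delta\mu\|$, which proves the upper bound in Eq. 9.

**Large negative $\varepsilon$.** Write $x_\pm=s\pm t$ and $\chi_\pm=\chi(s)\pm\chi(t)$, so that $|\chi_\pm|\le2M|x_\pm|$. The product formula for sines gives

$$\Phi(\varepsilon)^2-\Phi(-\varepsilon)^2=\iint f(s)f(t)\left[\sin(2\varepsilon x_+)\sin\chi_+-\sin(2\varepsilon x_-)\sin\chi_-\right]ds\,dt.$$

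For $L\ge1$, let $\zeta_L(\varepsilon)$ vanish below $L$, rise linearly to 1 at $2L$, and equal 1 thereafter. For $L_2>L$,

$$\int_0^\infty(\zeta_L-\zeta_{L_2})\sin(2\varepsilon x)\,d\varepsilon=P_L(x)-P_{L_2}(x),\qquad P_L(x)=\frac1{2xL}\int_L^{2L}\cos(2\Lambda x)\,d\Lambda.$$

One has $|P_L(x_\pm)\sin\chi_\pm|\le M\min(1,1/(L|x_\pm|))$. These kernels have Hilbert-Schmidt norm $O(L^{-1/2})$ on $[0,R]^2$. Since $\Phi\in L^2(\mathbb R)$, letting $L_2\to\infty$ gives

$$\left|\int_0^\infty\zeta_L\left[\Phi(\varepsilon)^2-\Phi(-\varepsilon)^2\right]d\varepsilon\right|\le KL^{-1/2}\|\delta\mu\|^2.$$

The remainder in Eq. S15 has squared norm at most $K\|\delta\mu\|^2/L$ on $|\varepsilon|>L$. Thus,

$$\|\delta S\|^2_{(-\infty,-2L)}\le4\|\delta S\|^2_{(0,\infty)}+KL^{-1/2}\|\delta\mu\|^2.\tag{S16}$$

By Eq. S14, we can fix $L$, independently of the two histories, so that the last term is at most $\frac14\|\delta S\|^2_{\mathbb R}$.

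**The remaining interval.** The function $\delta S$ is entire, of exponential type at most $2R$, and square-integrable on the real axis. There is a constant $K_2(L,R)$ such that every such function $D$ obeys

$$\|D\|^2_{(-2L,0)}\le\tfrac14\|D\|^2_{\mathbb R}+K_2\|D\|^2_{(0,1)}.\tag{S17}$$

Otherwise, there would be a sequence with $\|D_j\|_{\mathbb R}=1$, $\|D_j\|_{(-2L,0)}\ge\frac12$ and $\|D_j\|_{(0,1)}\to0$. By the Paley-Wiener theorem, the $D_j$ are uniformly bounded on compact sets. A subsequence would then converge locally uniformly to an entire function which vanishes on $(0,1)$ but not on $(-2L,0)$. This is impossible.

Adding Eqs. S16 and S17 and the positive half-line gives

$$\tfrac12\|\delta S\|^2_{\mathbb R}\le(5+K_2)\|\delta S\|^2_{(0,\infty)}.$$

Together with Eq. S14, this proves the lower bound in Eq. 9. ∎

### Finite bandwidth and a thermal input

Since $\delta S=O(1/\varepsilon)$, the region $\varepsilon>\Lambda$ contributes at most $K\Lambda^{-1/2}$ to its norm. Equation 9 therefore gives

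$$\|\delta\mu\|\le K\left(\|\delta S\|_{(0,\Lambda)}+\Lambda^{-1/2}\right).$$

Finally, suppose that each input contains an additional unknown population $N_{\rm th}(\varepsilon)$ which decays exponentially in $\varepsilon$, as a thermal distribution does at any temperature. This adds $2TN_{\rm th}S_0$ to Eq. 7. Let two fluids with the same $\sigma$ and $T$ give the same total spectrum for all $k>0$. Then the difference $\delta S$ of their white parts decays exponentially on the positive axis.

The function $e^{2i\varepsilon R}\delta S$ is bounded and analytic for $y\ge0$, and its logarithmic integral diverges. Therefore $\delta S\equiv0$, and Eq. 9 gives $\mu=\tilde\mu$. Since $S_0>0$, the two populations $N_{\rm th}$ also agree at every $k$. ∎
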